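# Optimal critical dimension in the error-in-operator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the error-in-operator model, a signal in $\mathbb R^p$ is recovered from a noisy image in $\mathbb R^q$ and a noisy copy of the operator. Spokoiny (2025) proved Fisher and Wilks expansions and risk bounds for a localized semiparametric estimator. Without operator regularization they require $pq\ll\lambda$, where $\lambda$ is the signal-to-noise ratio of the operator. We prove such expansions for the global maximizer, with general penalties, under $p+q\ll\lambda$. The remainders involve the operator norm of the noise in place of its Frobenius norm. For isotropic noise the condition relaxes further, to $p+\sqrt{pq}\ll\lambda$. Minimax lower bounds show that both thresholds are optimal. In Gaussian white noise the estimator attains the exact minimax constant throughout the region where consistent estimation is possible.

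*AMS Subject Classification:* Primary 62F10, 62C20. Secondary 62J05.

## 1 Introduction

Consider recovering $\theta^*\in\mathbb R^p$ from
$$
Z=z^*+\omega,\qquad z^*=A^*\theta^*,\qquad \hat A=A^*+\mu^{-1}U,
$$
where $A^*$ is an unknown $q\times p$ matrix and the errors $\omega,U$ are centered. Spokoiny (2025), cited below as [S], estimates the signal, the image and the operator jointly by maximizing
$$
\mathcal L(\theta,z,A)=-\frac12\Big\{\|Z-z\|^2+\mu^2\|\hat A-A\|_F^2+\|z-A\theta\|^2+\|G\theta\|^2+\sum_{m=1}^q\|K_mA_m\|^2\Big\}.
$$
Here $A_m^\top$ is the $m$th row of $A$, and the matrices $G,K_m\ge0$ define the penalties. Put $\lambda=\mu^2\lambda_{\min}(A^{*\top}A^*)$.

The main result of [S], Theorem 2.1, expands the estimator of $\theta^*$ and its risk. It has three restrictions. The remainders are governed by the effective dimension of the whole parameter, which is of order $pq$ when $K_m=0$. The maximization is confined to a set that depends on the unknown $A^*$. Finally, the signal must satisfy $\|A^*\theta^*\|\le\sqrt\lambda/10$.

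We eliminate $(z,A)$ exactly before making any approximation. What remains is a weighted, penalized total least squares criterion. This reduction is classical for $K_m=0$; see Golub and Van Loan (1980) and Beck and Ben-Tal (2006). We show that the level sets and the curvature of the criterion are controlled by the operator norm of the noise. Two examples place the results in the literature.

**Example: random design regression.** Here $A^*$ is the design covariance and $\hat A$ is its empirical version. Noskov, Puchkin and Spokoiny (2025) obtained a dimension-free expansion for the global maximizer under a ridge penalty. With effective rank $\mathrm r$ and sample size $n$, they require $\mathrm r^2\lesssim n$, and their remainder is proportional to $\mathrm r^2/n$. Section 3.3 replaces $\mathrm r^2$ by $\mathrm r$ in both places.

**Example: noisy regressors and many instruments.** Without penalties the estimator is total least squares, a form of limited information maximum likelihood. For fixed $p$, its limit law is due to Gleser (1981) and Bekker (1994), and its efficiency was studied by Anderson, Kunitomo and Matsushita (2010). For fixed $p$, the threshold $\lambda\gg\sqrt q$ appears in Chao and Swanson (2005) and Mikusheva and Sun (2022). In growing dimension, Cai and Zhang (2018) found the rate $p(\lambda+q)/\lambda^2$ for singular subspaces by centering the Gram matrix. The order of our unpenalized white-noise bound agrees with theirs. What we add in that case is an expansion for every linear image of $\theta^*$, and the exact minimax constant uniformly in $p$ and $q$.

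**Contribution.** Theorem 2.3 gives the counterparts of all six statements of the main theorem of [S]. It holds for arbitrary noise and needs no localization. For ridge and truncation penalties it imposes no separate bound on the size of the signal. Up to absolute constants, its conditions are weaker and its stochastic remainders are smaller than those of [S] (Proposition 2.4).

The table shows the gain for $G=K_m=0$ and $q\ge p$, in the norm in which the linear term has size $\sqrt p$.

| | [S] | here: sub-Gaussian noise | here: isotropic independent rows |
|---|---|---|---|
| expansion holds if | $pq\ll\lambda$ | $q\ll\lambda$ | $\sqrt{pq}\ll\lambda$ |
| remainder after the linear term | $pq/\sqrt\lambda$ | $q/\sqrt\lambda$ | $\sqrt{pq/\lambda}$ |
| linear term gives the exact risk if | $pq^2\ll\lambda$ | $q^2/p\ll\lambda$ | $q\ll\lambda$ |

For a square operator, the condition for the exact risk thus drops from $p^3\ll\lambda$ to $p\ll\lambda$. Theorem 3.2 shows that no estimator is consistent beyond the two new thresholds in the first row.

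**Outlook.** We do not compute the absolute constants. The threshold $p+\sqrt{pq}$ is proved for any $G$, but only for an operator that is unpenalized or truncated. The minimax theorem concerns the unpenalized problem. Data-driven penalties are not treated.

**Organization.** Section 2 states the expansions and discusses the critical dimension. Section 3 treats the sharp risk, optimality and two applications. The proofs are in Appendices A and B.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $C,c$ are positive absolute constants that may change from line to line. For an event $\Omega$, write $\|\xi\|_\Omega=(\mathbb E\|\xi\|^2 1_\Omega)^{1/2}$.

## 2 Expansions in the error-in-operator model

### 2.1 Definitions and conditions

Put $S_m=(I+\mu^{-2}K_m^2)^{-1}$, so that $0\le S_m\le I$. Let $\hat B$ and $B$ have the rows $S_m\hat A_m$ and $S_mA_m^*$, and let $E=\hat B-B$.

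Truncation penalties are included. Rows with $S_m=0$ contribute a constant and are deleted. Infinite values of $G$ confine $\theta$ to a subspace, to which all operators are then restricted. Thus $p$ and $q$ count the retained coordinates. We do not assume that $z^*$ lies in the range of $B$.

**Lemma 2.1.** *For each $\theta$, the maximum $\mathbb L(\theta)=\max_{z,A}\mathcal L(\theta,z,A)$ is attained at a unique point. It equals $\mathrm{const}-P(\theta)/2$, where*
$$
P(\theta)=\sum_m\frac{(Z_m-\hat B_m^\top\theta)^2}{w_m(\theta)}+\|G\theta\|^2,\qquad w_m(\theta)=2+\mu^{-2}\theta^\top S_m\theta .
$$

Let $P^*$ be the same function with $(z^*,B)$ in place of $(Z,\hat B)$. It is the profile criterion of $\mathbb E\mathcal L$. Let $\theta_0$ be a minimizer of $P^*$; this is $\theta^*_{\mathcal G}$ in [S]. Set
$$
w_m=w_m(\theta_0),\qquad W=\operatorname{diag}(1/w_m),\qquad D^2=B^\top WB+G^2,\qquad \Phi=\tfrac12\nabla^2P^*(\theta_0).
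$$
We assume that $D$ is invertible, and fix any $\tau>0$ with
$$
\tau^2\ge\max_m\frac{\|D^{-1}S_mD^{-1}\|}{\mu^2w_m}.
$$
If $K_m=0$, one can take $\tau^{-2}=\mu^2\lambda_{\min}(A^{*\top}A^*+2G^2)$. In particular, $\tau=\lambda^{-1/2}$ is admissible without penalties.

The bias and the noise enter through
$$
r=W^{1/2}(z^*-B\theta_0),\qquad b=\|r\|,\qquad \eta=W^{1/2}(\omega-E\theta_0),
$$
$$
\varepsilon=\|W^{1/2}ED^{-1}\|+\tau\|\eta\| .
$$

**Lemma 2.2.** *With $v_m=S_m\theta_0/(\mu^2w_m)$, the profile score $s=\nabla\mathbb L(\theta_0)$ equals $s_1+s_2$, where*
$$
s_1=B^\top W^{1/2}\eta+E^\top W^{1/2}r+2\sum_m r_m\eta_mv_m,\qquad s_2=E^\top W^{1/2}\eta+\sum_m\eta_m^2v_m .
$$
*For finite penalties, let $\mathcal F_{\mathcal G}$ be the negative Hessian of $\mathbb E\mathcal L$ at its maximizer, and let $\nabla\zeta=(0,\omega,\mu U)$. Then $\Phi$ is the Schur complement of the nuisance block of $\mathcal F_{\mathcal G}$. If $\Phi$ is invertible, then $\Phi^{-1}s_1=(\mathcal F_{\mathcal G}^{-1}\nabla\zeta)_\theta$.*

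Hence $\Phi^{-1}s_1$ and $\|\Phi^{-1/2}s_1\|^2$ are exactly the leading terms of the Fisher and Wilks expansions in [S].

One condition on the penalties is needed to exclude distant maximizers.

**(P)** *Either $\tau\|G\theta_0\|\le1/4$, or $G$ and all $K_m$ are multiples of the identity.*

It holds automatically for ridge penalties and for truncation.

### 2.2 Loss and risk

Let $\bar\theta=D^{-2}B^\top Wz^*$ be the noiseless weighted Tikhonov solution. For $K_m=0$ and finite $G$, it satisfies $\bar\theta-\theta^*=-D^{-2}G^2\theta^*$. Put
$$
\mathsf r=\|D^{-1}s_1\|+\|\eta\|,\qquad \ell=\bar\theta-\theta^*+\Phi^{-1}s_1 .
$$

**Theorem 2.3.** *There are absolute constants $c_0,C>0$ with the following property. Assume (P), and consider any realization of the noise for which*
$$
\tau b+\varepsilon\le c_0. \tag{2.1}
$$
*Then the following statements hold for every linear map $Q$.*

1. *Global solution. The function $\mathcal L$ has a unique maximizer over the whole space. Its component $\tilde\theta$ satisfies $\|D(\tilde\theta-\theta_0)\|\le2\|D^{-1}s\|$. Moreover, $D^2/2\le\Phi\le2D^2$ and $\|D^{-1}s_2\|\le\varepsilon\|\eta\|$.*

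2. *Fisher expansion.*
$$
\|Q(\tilde\theta-\theta_0-\Phi^{-1}s)\|\le C\|QD^{-1}\|\,\varepsilon\,\|D^{-1}s\|, \tag{2.2}
$$
$$
\|Q(\tilde\theta-\theta_0-\Phi^{-1}s_1)\|\le C\|QD^{-1}\|\,\varepsilon\,\mathsf r. \tag{2.3}
$$

3. *Wilks expansion.*
$$
\big|2\mathbb L(\tilde\theta)-2\mathbb L(\theta_0)-\|\Phi^{-1/2}s\|^2\big|\le C\varepsilon\|D^{-1}s\|^2, \tag{2.4}
$$
$$
\big|2\mathbb L(\tilde\theta)-2\mathbb L(\theta_0)-\|\Phi^{-1/2}s_1\|^2\big|\le C\varepsilon\,\mathsf r^2. \tag{2.5}
$$

4. *Bias. $\ \|Q(\theta_0-\bar\theta)\|\le\|QD^{-1}\|\,\tau b^2$.*

5. *Loss. With $\Diamond=C\varepsilon\mathsf r+\tau b^2$, one has $\|Q(\tilde\theta-\theta^*-\ell)\|\le\|QD^{-1}\|\,\Diamond$.*

6. *Risk. Let (2.1) hold on an event $\Omega$, and put $\mathcal R_Q=\|Q\ell\|_\Omega^2$. Then*
$$
\mathbb E\|Q(\tilde\theta-\theta^*)\|1_\Omega\le\mathcal R_Q^{1/2}+\|QD^{-1}\|\,\mathbb E\Diamond1_\Omega .
$$
*If $\alpha_Q=\|QD^{-1}\|\,\|\Diamond\|_\Omega/\mathcal R_Q^{1/2}\le1$, then*
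$$
(1-\alpha_Q)^2\mathcal R_Q\le\|Q(\tilde\theta-\theta^*)\|^2_\Omega\le(1+\alpha_Q)^2\mathcal R_Q .
$$

We now compare this with [S]. We use the metric $H=A^{*\top}A^*$, for which the concavity lemma of [S] is proved. The local set of [S] is then
$$
\Upsilon^\circ=\{\|A^*\theta\|\le\delta_0\sqrt\lambda,\ \ \|z\|\le\delta_0\sqrt\lambda,\ \ \|(A-A^*)H^{-1/2}\|_F\le\delta_0\},\qquad\delta_0\le1/10 .
$$
Put $\mathcal D^2=\operatorname{block}(H,I,\mu^2I)$ and $\mathsf r_S=\|\mathcal D\mathcal F_{\mathcal G}^{-1}\nabla\zeta\|$. The theorem of [S] requires $\mathsf r_S\lesssim\sqrt\lambda$. Its Fisher remainder is of order $\|QH^{-1/2}\|\mathsf r_S^2/\sqrt\lambda$, and its Wilks remainder is at least of order $\mathsf r_S^3/\sqrt\lambda$.

**Proposition 2.4.** *Let the penalties be finite. Suppose that $\Upsilon^\circ$ contains the true parameter and the maximizer of $\mathbb E\mathcal L$, as in [S]. Then $D^2\ge0.39H$, the value $\tau=1.2\lambda^{-1/2}$ is admissible, (P) holds, and $\tau b\le\delta_0$. Moreover,*
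$$
\varepsilon/\tau+\mathsf r\le C(\|\omega\|+\|\mu E\|),\qquad \|\omega\|+\|\mu E\|_F\le C\,\mathsf r_S .
$$

So, up to constants, the operator norm $\|\mu E\|$ replaces the Frobenius norm $\|\mu E\|_F$. The bias remainder improves in a similar way. By the proof of Lemma 2.1, $W^{1/2}r$ is the bias of the image component, so the Frobenius norm of the operator bias does not enter.

### 2.3 Stochastic term and critical dimension

The next condition allows arbitrary dependence between the entries of $\omega$ and $U$. For noise with a bounded covariance operator, it is the rank-one case of the deviation condition in [S].

**(SG)** *For all $x\ge1$ and all $(h,\Gamma)$ with $\|h\|^2+\|\Gamma\|_F^2\le1$,*
$$
\mathbb P\big(|\langle h,\omega\rangle+\langle\Gamma,U\rangle|>\sigma\sqrt x\big)\le3e^{-x}.
$$

**Proposition 2.5.** *Assume (SG) and $\tau b\le1$, and let $x\ge1$. With probability at least $1-9e^{-x}$,*
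$$
\varepsilon\le C\sigma\tau\sqrt{p+q+x},\qquad\|\eta\|\le C\sigma\sqrt{q+x},\qquad\|D^{-1}s_1\|\le C\sigma\sqrt{p+x}.
$$

The critical dimension condition is therefore $\sigma^2\tau^2(p+q)\ll1$. The remainder in (2.3) is of order $\|QD^{-1}\|\sigma^2\tau(p+q)$.

This can be improved when the noise is isotropic. Let $S_m=I$ for all retained rows. Form the $q\times(p+1)$ matrix $\mathcal N=[U,\ \omega/\sqrt2]$, and let $\Pi$ be the projector onto the span of $z^*$ and the columns of $B$. Define
$$
\varepsilon_*=3\tau\Big(\|\Pi\mathcal N\|^2+\min_{t\in\mathbb R}\|\mathcal N^\top\mathcal N-tI\|\Big)^{1/2}.
$$

**Theorem 2.6.** *Assume (P) and $\tau b+\varepsilon_*\le c_0$. Then $\mathcal L$ has a unique global maximizer, and (2.2) and (2.4) hold with $\varepsilon_*$ in place of $\varepsilon$. Also $\|D^{-1}s_2\|\le\varepsilon_*^2/\tau$.*

*If (SG) holds, the rows of $\mathcal N$ are independent, and $\mathbb E\,\mathcal N^\top\mathcal N$ is a multiple of $I$, then for $x\ge1$, with probability at least $1-5e^{-x}$,*
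$$
\varepsilon_*^2\le C\sigma^2\tau^2\big(p+x+\sqrt{q(p+x)}\big).
$$

Isotropy can often be arranged by the choice of $\mu$. If the entries of $Z$ and $\hat A$ are uncorrelated, with variances $\sigma_Z^2$ and $\sigma_A^2$, take $\mu^2=\sigma_Z^2/(2\sigma_A^2)$.

## 3 Sharp risk and optimality

In Sections 3.1 and 3.2 we take $G=K_m=0$ and $q\ge p$. Then $\theta_0=\theta^*$ and $b=0$. From now on $\lambda>0$ may be any lower bound for $\mu^2\lambda_{\min}(H)$, and
$$
\Lambda=\frac{\lambda^2}{\lambda+q}.
$$
We call the noise *white* if the entries of $\mathcal N$ are independent standard normal variables.

### 3.1 Risk for an arbitrary linear map

The factor $\|QD^{-1}\|\,\|D^{-1}s\|$ in (2.2) is wasteful when $Q$ has low rank. In white noise it can be replaced by a Frobenius norm. Put $w=2+\|\theta^*\|^2/\mu^2$ and $\Sigma=I-\theta^*\theta^{*\top}/(\mu^2w)$. Then $\Phi=D^2=H/w$. Define
$$
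\mathcal V_Q=w\operatorname{tr}\big\{Q\,(H^{-1}+q\mu^{-2}H^{-1}\Sigma H^{-1})\,Q^\top\big\}\ \ge\ \|QD^{-1}\|_F^2 .
$$

**Theorem 3.1.** *Let the noise be white, $x\ge1$, and $\delta=\sqrt{(p+x)/\Lambda}\le c$. There is an event $\Omega$ of probability at least $1-Ce^{-x}$ on which $\tilde\theta$ exists and is unique. For every $Q$, one has $\mathbb E\|Q\Phi^{-1}s\|^2=\mathcal V_Q$ and*
$$
\|Q(\tilde\theta-\theta^*-\Phi^{-1}s)\|_\Omega\le C\delta\sqrt{1+q/\lambda}\ \|QD^{-1}\|_F. \tag{3.1}
$$
*Consequently, for $Q\neq0$,*
$$
\Big|\|Q(\tilde\theta-\theta^*)\|_\Omega\big/\mathcal V_Q^{1/2}-1\Big|\le C\delta\sqrt{1+q/\lambda}+Ce^{-x/4}.
$$

If $p\ll\lambda$ and $q\lesssim\lambda$, this gives the exact risk for every $Q$, every spectrum of $H$ and every $\theta^*$. For a single linear functional, the bound of [S] needs $(pq)^2\ll\lambda$.

### 3.2 Minimax risk

Fix $\rho>0$. Consider the class of all $(\theta^*,A^*)$ with $\|\theta^*\|\le\rho\mu$ and $\mu^2\lambda_{\min}(H)\ge\lambda$, and the loss $\mu^{-2}\|\hat\theta-\theta^*\|^2$.

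Let $\mathcal M_{\rm w}$ be the minimax risk over this class in white noise. Let $\mathcal M_{\rm u}$ be the minimax risk when the rows $(U_m,\omega_m)$ are i.i.d. centered Gaussian with an unknown covariance bounded by $3I$.

**Theorem 3.2.** *Put $w_\rho=2+\rho^2$. With constants depending only on $\rho$,*
$$
\mathcal M_{\rm w}\asymp\min\Big(1,\frac p\lambda+\frac{pq}{\lambda^2}\Big),\qquad
\mathcal M_{\rm u}\asymp\min\Big(1,\frac p\lambda+\frac{q^2}{\lambda^2}\Big).
$$
*Moreover, as $p/\Lambda\to0$, uniformly in $q\ge p\ge1$,*
$$
\mathcal M_{\rm w}=(1+o(1))\,\mathcal M_0,\qquad \mathcal M_0=\frac{w_\rho\,p}{\lambda}+\frac{q\{w_\rho(p-1)+2\}}{\lambda^2}. \tag{3.2}
$$
*All upper bounds are attained by $\tilde\theta$ projected onto the ball $\|\theta\|\le\rho\mu$, and set to zero when it is not uniquely defined.*

Thus consistent estimation is possible exactly when $p+q\ll\lambda$ for an unknown noise covariance. In white noise it is possible exactly when $p+\sqrt{pq}\ll\lambda$.

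The order of the remainder in (2.3) is also optimal. If $\sqrt{p\lambda}\ll q\ll\lambda$, the linear term $\mu^{-1}\Phi^{-1}s_1$ has size $\sqrt{p/\lambda}\ll q/\lambda$. Yet Section B.4 shows that every estimator makes an error of order $q/\lambda$ with probability at least $0.48$ somewhere in the class.

### 3.3 Ridge penalty and spectral cut-off

In random design regression, $Y_i=X_i^\top\theta^*+e_i$. One takes $\hat A=n^{-1}\sum X_iX_i^\top$ and $Z=\hat A\theta^*+\xi$, with $\xi=n^{-1}\sum X_ie_i$. Let $G=gI$, $K_m=0$ and $\theta^*\ne0$.

**Proposition 3.3.** *Put $\psi=\|\hat A-A^*\|+\|\xi\|/\|\theta^*\|$. If $\|\theta^*\|\le c\mu$ and $\psi\le cg$, then*
$$
\|(A^*)^{1/2}(\tilde\theta-\theta_0-\Phi^{-1}s_1)\|\le C\|\theta^*\|\,g^{-3/2}\psi^2 .
$$

*Proof.* Since $P^*(\theta_0)\le P^*(\theta^*)=g^2\|\theta^*\|^2$, we have $\|\theta_0\|\le\|\theta^*\|$ and $b\le g\|\theta^*\|$. Take $\tau=1/(\mu g)$, so that $\tau b\le c$. The identity $\omega-E\theta_0=\xi+E(\theta^*-\theta_0)$ gives $\|\eta\|\le2\psi\|\theta^*\|$. Hence $\varepsilon\le2\psi/g$, and $\mathsf r\le C\psi\|\theta^*\|$ by (A.4) below. Finally, $\|(A^*)^{1/2}D^{-1}\|\le Cg^{-1/2}$. Apply (2.3). ∎

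Let $\mathrm r=\operatorname{tr}A^*/\|A^*\|$ and $\mathrm r+x\lesssim n$, and adopt the tail assumptions of Noskov, Puchkin and Spokoiny (2025). With probability $1-Ce^{-x}$, and with constants depending on those assumptions,
$$
\|\hat A-A^*\|^2\lesssim\|A^*\|^2\,\frac{\mathrm r+x}{n},\qquad \|\xi\|^2\lesssim\|A^*\|\,\frac{\mathrm r+x}{n}.
$$
The first bound is Theorem 1 of Zhivotovskiy (2024), and the second is their Theorem 2.6. So $\psi^2$ is proportional to $(\mathrm r+x)/n$.

Their Theorem 2.4 has $(\mathrm r^2+x)/n$ in the corresponding term. It also requires $\|A^*\|\|\theta^*\|\lesssim\mu g$, which is not needed here. Their linear term is the $\mu=\infty$ version of ours.

For spectral cut-off, let $A^*$ be diagonal with squared entries $N_j=N_1j^{-2\alpha}$, and let $\sum j^{2\beta}\theta_j^{*2}\le1$. Assume white noise, and truncate both spaces at $J\asymp N_1^{1/(1+2\alpha+2\beta)}\to\infty$. The truncated model has $p=q=J$ and $\lambda\asymp\mu^2J^{1+2\beta}$. As soon as $\mu J^\beta\to\infty$, Theorem 3.1 with $x=\log J$ gives
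$$
\|\tilde\theta-\theta^*\|_\Omega^2=(1+o(1))\Big\{\Big(2+\mu^{-2}\sum_{j\le J}\theta_j^{*2}\Big)\sum_{j\le J}N_j^{-1}+\sum_{j>J}\theta_j^{*2}\Big\}.
$$
This includes $\mu\asymp1$, whereas the local set of [S] forces $\mu\gtrsim J^\alpha$ when $|\theta_1^*|\asymp1$. The order of this risk is known from Efromovich and Koltchinskii (2001) and Hoffmann and Reiss (2008). The display supplies the leading constant.

## Appendix A. The profile criterion: tools and proofs

### A.1 Proofs of Lemmas 2.1 and 2.2

For fixed $\theta$ the problem splits over the rows. Write $A_m=\hat B_m+\mu^{-1}S_m^{1/2}h$. Then $\mu^2\|A_m-\hat A_m\|^2+\|K_mA_m\|^2=\|h\|^2+\text{const}$.

With $e_1=Z_m-z_m$ and $e_2=z_m-A_m^\top\theta$, we must minimize $e_1^2+e_2^2+\|h\|^2$ subject to
$$
e_1+e_2+\mu^{-1}h^\top S_m^{1/2}\theta=Z_m-\hat B_m^\top\theta .
$$
Put $\varrho_m=(Z_m-\hat B_m^\top\theta)/w_m(\theta)$. By the Cauchy–Schwarz inequality, the minimum is $w_m(\theta)\varrho_m^2$. It is attained only at
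$$
z_m=Z_m-\varrho_m,\qquad A_m=\hat B_m+\mu^{-2}\varrho_mS_m\theta. \tag{A.1}
$$
This proves Lemma 2.1.

Differentiation gives $\nabla\mathbb L(\theta)=\hat B^\top\varrho+\mu^{-2}\sum_m\varrho_m^2S_m\theta-G^2\theta$. At $\theta_0$ we have $\varrho=W^{1/2}(r+\eta)$. The noise-free part of the gradient vanishes there, and the rest is $s_1+s_2$.

Now let $\chi=(z,A)$. The Hessian of a partially maximized function is the Schur complement, which identifies $\Phi$. The function $\mathcal L(\theta_0,\cdot)$ is quadratic, so the noise shifts its maximizer by exactly $\mathcal F_{\mathcal G,\chi\chi}^{-1}\nabla_\chi\zeta$. The score $s$ is the value of $\nabla_\theta\mathcal L=A^\top(z-A\theta_0)-G^2\theta_0$ at the shifted point. Its part linear in the noise is therefore
$$
s_1=-\mathcal F_{\mathcal G,\theta\chi}\mathcal F_{\mathcal G,\chi\chi}^{-1}\nabla_\chi\zeta .
$$
Block inversion completes the proof. ∎

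### A.2 Proof of Theorem 2.3

The constants below do not depend on $c_0$, which is chosen small enough at the end.

**Normalization.** Write $\theta=\theta_0+D^{-1}u$, and put
$$
\mathsf B=W^{1/2}BD^{-1},\quad\mathsf E=W^{1/2}ED^{-1},\quad\hat{\mathsf B}=\mathsf B+\mathsf E,\quad\mathsf G=GD^{-1},\quad\mathsf g=G\theta_0,\quad\hat r=r+\eta .
$$
Since $\mathsf B^\top\mathsf B+\mathsf G^\top\mathsf G=I$,
$$
\|\hat{\mathsf B}\|\le2,\qquad\|\hat{\mathsf B}u\|^2+\|\mathsf Gu\|^2\ge(1-\varepsilon)^2\|u\|^2. \tag{A.2}
$$
Let $a_m=D^{-1}v_m$ and $T_m=D^{-1}S_mD^{-1}/(\mu^2w_m)$. Then $\|T_m\|\le\tau^2$. Also $\|a_m\|\le\tau$, because $\|S_m^{1/2}\theta_0\|\le\mu\sqrt{w_m}$. Hence
$$
d_m(u):=w_m(\theta)/w_m=1+2a_m^\top u+u^\top T_mu\le(1+\tau\|u\|)^2 .
$$
The function to be minimized is $F(u)=P(\theta)/2$, where
$$
2F(u)=\sum_m\frac{(\hat r_m-\hat{\mathsf B}_m^\top u)^2}{d_m(u)}+\|\mathsf g+\mathsf Gu\|^2 .
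$$
Stationarity of $\theta_0$ for $P^*$ reads
$$
\mathsf G^\top\mathsf g-\mathsf B^\top r=\sum_mr_m^2a_m. \tag{A.3}
$$
The left side equals $D(\theta_0-\bar\theta)$, and the right side has norm at most $\tau b^2$. This proves statement 4. It also gives $\|\mathsf G^\top\mathsf g\|\le2b$.

By Lemma 2.2,
$$
\|D^{-1}s_1\|\le(1+2\tau b)\|\eta\|+b\|\mathsf E\|,\qquad\|D^{-1}s_2\|\le\varepsilon\|\eta\|. \tag{A.4}
$$
In particular, $\mathsf s=D^{-1}s$ satisfies $\|\mathsf s\|\le\mathsf r$ and $\tau\|\mathsf s\|\le C\varepsilon$.

**Step 1: the denominators are bounded on a level set.** Let $\mathcal U=\{u:F(u)\le F(0)\}$ and $R^2=2F(0)=\|\hat r\|^2+\|\mathsf g\|^2$. Note that $\tau\|\hat r\|\le c_0$. We claim that $d_m\le4$ on $\mathcal U$.

Suppose first that $\tau\|\mathsf g\|\le1/4$. Then $\tau R+\varepsilon\le1/3$. For $u\in\mathcal U$, the triangle inequality and (A.2) give
$$
R\ge\sqrt{2F(u)}\ge\frac{(1-\varepsilon)\|u\|-R}{1+\tau\|u\|}.
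$$
Thus $(1-\varepsilon-\tau R)\|u\|\le2R$. It follows that $\tau\|u\|\le1$, and so $d_m\le4$.

Suppose now that $\tau\|\mathsf g\|>1/4$. By (P), $G=gI$ and $S_m=\varsigma_mI$ for scalars $g,\varsigma_m$. On $\mathcal U$ we have $g^2\|\theta\|^2\le g^2\|\theta_0\|^2+\|\hat r\|^2$. Since $\mu^2w_m\ge\varsigma_m\|\theta_0\|^2$,
$$
d_m=1+\frac{\varsigma_m(\|\theta\|^2-\|\theta_0\|^2)}{\mu^2w_m}\le1+\frac{\|\hat r\|^2}{\|\mathsf g\|^2}\le1+16c_0^2\le4 .
$$

**Step 2: the level set is small.** By Step 1, every $u\in\mathcal U$ satisfies
$$
\|\hat r\|^2+\|\mathsf g\|^2\ge\tfrac14\|\hat r-\hat{\mathsf B}u\|^2+\|\mathsf g+\mathsf Gu\|^2 .
$$
Expand the squares, and use (A.2) and $\|\mathsf G^\top\mathsf g\|\le2b$. This yields
$$
\tfrac14(1-\varepsilon)^2\|u\|^2\le\|\hat r\|^2+(\|\hat r\|+4b)\|u\| .
$$
Hence $\mathcal U$ lies in the ball $\mathcal B=\{\|u\|\le C_1(b+\|\eta\|)\}$, with $C_1$ absolute. In particular, $F$ attains its global minimum. On $\mathcal B$ we have $\tau\|u\|\le C_1c_0\le1/4$.

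**Step 3: curvature.** Put $\varrho_m(u)=(\hat r_m-\hat{\mathsf B}_m^\top u)/d_m(u)$. Let $J(u)$ have the rows $d_m^{-1/2}(\hat{\mathsf B}_m+\varrho_m\nabla d_m)$. Differentiating twice gives
$$
\nabla^2F(u)=J(u)^\top J(u)-\sum_m\varrho_m(u)^2T_m+\mathsf G^\top\mathsf G .
$$
The same formula, without noise and at $u=0$, gives
$$
\mathsf H:=D^{-1}\Phi D^{-1}=J_0^\top J_0-\sum_mr_m^2T_m+\mathsf G^\top\mathsf G,
$$
where $J_0$ has the rows $\mathsf B_m+2r_ma_m$. Since $\|J_0-\mathsf B\|\le2\tau b$, we obtain $\|\mathsf H-I\|\le C\tau b$.

For $u\in\mathcal B$,
$$
d_m\ge\tfrac12,\qquad|d_m-1|\le3\tau\|u\|,\qquad\|\nabla d_m\|\le3\tau,\qquad\|\nabla d_m-2a_m\|\le2\tau^2\|u\| .
$$
Consequently
$$
\|\varrho-r\|\le2\|\eta-\hat{\mathsf B}u\|+6\tau b\|u\|\le C(\|\eta\|+\|u\|).
$$
The matrix with rows $\varrho_m\nabla d_m-2r_ma_m$ therefore has Frobenius norm at most
$$
3\tau\|\varrho-r\|+2\tau^2b\|u\|\le C(\varepsilon+\tau\|u\|).
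$$
Moreover, $\|\mathsf E\|\le\varepsilon$, and $\operatorname{diag}(d_m^{-1/2})$ differs from $I$ by at most $C\tau\|u\|$. So $\|J(u)-J_0\|\le C(\varepsilon+\tau\|u\|)$. Finally,
$$
\Big\|\sum_m(\varrho_m^2-r_m^2)T_m\Big\|\le\tau^2\|\varrho-r\|\,\|\varrho+r\|\le C(\varepsilon+\tau\|u\|).
$$
Together these bounds give
$$
\|\nabla^2F(u)-\mathsf H\|\le C(\varepsilon+\tau\|u\|),\qquad u\in\mathcal B. \tag{A.5}
$$
For small $c_0$, both $\mathsf H$ and $\nabla^2F(u)$, $u\in\mathcal B$, lie between $I/2$ and $2I$. All global minimizers of $F$ belong to the convex set $\mathcal B$, so there is exactly one. Call it $\tilde u$.

**Step 4: the expansions.** We have $\nabla F(\tilde u)=0$ and $\nabla F(0)=-\mathsf s$. Hence $\mathsf s=\bar{\mathsf H}\tilde u$, where $\bar{\mathsf H}=\int_0^1\nabla^2F(t\tilde u)\,dt$. This gives $\|\tilde u\|\le2\|\mathsf s\|$, and statement 1 follows with the help of Lemma 2.1.

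Since $\tau\|\tilde u\|\le C\varepsilon$, the bound (A.5) is at most $C\varepsilon$ on the segment $[0,\tilde u]$. Therefore
$$
\|\tilde u-\mathsf H^{-1}\mathsf s\|=\|\mathsf H^{-1}(\mathsf H-\bar{\mathsf H})\tilde u\|\le C\varepsilon\|\mathsf s\|,
$$
which is (2.2). Taylor's formula at $\tilde u$ gives
$$
|2F(0)-2F(\tilde u)-\tilde u^\top\mathsf H\tilde u|\le C\varepsilon\|\tilde u\|^2 .
$$
The last two displays imply (2.4). Replacing $s$ by $s_1$ and using (A.4) yields (2.3) and (2.5).

Statement 5 is the sum of (2.3) and statement 4. Statement 6 follows from it by the triangle inequality in $L^1$ and $L^2$. ∎

### A.3 Proof of Proposition 2.4

Write $N=\lambda_{\min}(H)$. The assumptions give $\|\theta_0\|\le\delta_0\mu$, so $2\le w_m\le2.01$. They also give
$$
b^2+\|G\theta_0\|^2=P^*(\theta_0)\le P^*(0)=\|z^*\|^2/2\le\delta_0^2\lambda/2 .
$$
Let $A_0$ be the operator component of the population maximizer. By (A.1),
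$$
\|A_0-B\|\le\mu^{-2}b\|\theta_0\|/\sqrt2\le\delta_0^2\sqrt N/2 .
$$
Hence $\|Bv\|\ge(1-\delta_0-\delta_0^2/2)\|A^*v\|$ for all $v$, and $D^2\ge0.39H$. The claims about $\tau$, (P) and $\tau b$ follow.

Next, $\|\mathsf E\|\le\tau\|\mu E\|$ and $\|\eta\|\le\|\omega\|+\|\mu E\|$. With (A.4), this gives the first inequality.

For the second, write $\mathcal F_{\mathcal G}=\mathcal F+\operatorname{block}(G^2,0,K_1^2,\dots,K_q^2)$. At a point $(\theta,z,A)$, the quadratic form of $\mathcal F$ in the direction $(\alpha,h,\Delta)$ is
$$
\|h\|^2+\mu^2\|\Delta\|_F^2+\|h-A\alpha-\Delta\theta\|^2-2(z-A\theta)^\top\Delta\alpha .
$$
On $\Upsilon^\circ$ this shows that $\|\mathcal D^{-1}\mathcal F\mathcal D^{-1}\|\le C$.

Let $\xi=\mathcal F_{\mathcal G}^{-1}\nabla\zeta$. Then $\omega=(\mathcal F\xi)_z$. Since $S_mK_m^2=\mu^2(I-S_m)$, we also have
$$
\mu E_m=S_mU_m=\mu^{-1}S_m(\mathcal F\xi)_{A_m}+\mu(I-S_m)\xi_{A_m}.
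$$
Both $\|\omega\|$ and $\|\mu E\|_F$ are therefore at most $C\|\mathcal D\xi\|$. ∎

### A.4 Proof of Proposition 2.5

We use the standard net argument (Vershynin, 2018, Section 4.4). The unit sphere of $\mathbb R^k$ has a $1/4$-net of size $9^k$. The norm of a matrix is at most twice the maximum of its bilinear form over two such nets.

Let $M$ be a random $k\times l$ matrix. Suppose that, for all unit vectors $y$ and $v$, the variable $y^\top Mv$ is a linear form in $(\omega,U)$ with coefficient norm at most $\kappa$. Then (SG) and the union bound give
$$
\mathbb P\big(\|M\|>C\kappa\sigma\sqrt{k+l+x}\big)\le3e^{-x}. \tag{A.6}
$$
Since $S_m^2\le S_m$, the squared coefficient norms of $y^\top\mathsf Ev$ and $y^\top\eta$ satisfy
$$
\sum_my_m^2\frac{\|S_mD^{-1}v\|^2}{\mu^2w_m}\le\tau^2,\qquad\sum_my_m^2\frac{1+\mu^{-2}\|S_m\theta_0\|^2}{w_m}\le1 .
$$
Also,
$$
v^\top D^{-1}s_1=\sum_m(\mathsf B_m^\top v+2r_ma_m^\top v)\eta_m+r^\top\mathsf Ev
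$$
has coefficient norm at most $1+3\tau b\le4$. Apply (A.6) to $\mathsf E$, $\eta$ and $D^{-1}s_1$. ∎

### A.5 Proof of Theorem 2.6

We construct artificial data with smaller noise and the same criterion, up to an additive constant.

Put $Y^*=[\mu B,\ z^*/\sqrt2]$ and $Y=Y^*+\mathcal N$. Let $e(\theta)$ be the unit vector proportional to $(-\theta/\mu,\sqrt2)$. Then
$$
P(\theta)=\|Ye(\theta)\|^2+\|G\theta\|^2,\qquad\eta=\mathcal Ne(\theta_0).
$$
Since also $\|\mathsf E\|\le\tau\|U\|$, any data of this form satisfy $\varepsilon\le2\tau\|\mathcal N\|$.

Let $M=\mathcal N^\top(I-\Pi)\mathcal N$ and $t_0=\lambda_{\min}(M)$. Define
$$
\check Y^*=\begin{pmatrix}Y^*\\0\end{pmatrix},\qquad\check{\mathcal N}=\begin{pmatrix}\Pi\mathcal N\\(M-t_0I)^{1/2}\end{pmatrix},\qquad\check Y=\check Y^*+\check{\mathcal N}.
$$
Because $\Pi Y^*=Y^*$, we have $\check Y^\top\check Y=Y^\top Y-t_0I$. So the data $\check Y$ have the criterion $P-t_0$ and the same noise-free criterion $P^*$. The objects $\tilde\theta,\theta_0,D,\Phi,\tau,b,s$ and the increments of $\mathbb L$ are unchanged.

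For every $t$,
$$
\|\check{\mathcal N}\|^2\le\|\Pi\mathcal N\|^2+\lambda_{\max}(M)-\lambda_{\min}(M)\le2\|\Pi\mathcal N\|^2+2\|\mathcal N^\top\mathcal N-tI\| .
$$
The value of $\varepsilon$ for $\check Y$ is thus at most $\varepsilon_*$. Statements 1–3 of Theorem 2.3 are deterministic, so they apply to $\check Y$. This gives uniqueness, (2.2) and (2.4).

Write $e=e(\theta_0)$, and let $w$ be the common value of the $w_m$. By Lemma 2.2, $\mu\sqrt w\,s_2$ consists of the first $p$ coordinates of
$$
(I-ee^\top)\mathcal N^\top\mathcal Ne=(I-ee^\top)(\mathcal N^\top\mathcal N-tI)e .
$$
Hence $\|D^{-1}s_2\|\le\varepsilon_*^2/\tau$.

It remains to bound $\varepsilon_*$. The rank of $\Pi$ is at most $p+1$, so (A.6) gives $\|\Pi\mathcal N\|^2\le C\sigma^2(p+x)$ with probability at least $1-3e^{-x}$.

For a unit vector $v$, the variable $\|\mathcal Nv\|^2$ is a sum of $q$ independent terms with sub-exponential norms at most $C\sigma^2$. By Bernstein's inequality, it deviates from its mean by more than $C\sigma^2(\sqrt{qy}+y)$ with probability at most $2e^{-y}$. Take $y=x+(p+1)\log9$ and a union bound over a $1/4$-net. This bounds $\|\mathcal N^\top\mathcal N-\mathbb E\,\mathcal N^\top\mathcal N\|$ as required. ∎

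## Appendix B. Gaussian noise: tools and proofs

Replacing $(\theta,A)$ by $(\theta/\mu,\mu A)$, we may take $\mu=1$.

We use the following bound of Davidson and Szarek (2001). For a standard Gaussian $k\times l$ matrix $\Xi$ with $k\ge l$, each of the inequalities
$$
\sigma_{\min}(\Xi)\ge\sqrt k-\sqrt l-t,\qquad\|\Xi\|\le\sqrt k+\sqrt l+t \tag{B.1}
$$
fails with probability at most $e^{-t^2/2}$. In particular, $\|\Xi^\top\Xi-kI\|\le C(\sqrt{k(l+x)}+l+x)$ with probability at least $1-2e^{-x}$.

### B.1 Decoupling

The following split into independent statistics is familiar from weak-instrument testing (Moreira, 2003). Fix $\theta_\circ$, and put
$$
w=2+\|\theta_\circ\|^2,\qquad a=\theta_\circ/\sqrt w,\qquad\Sigma=I-aa^\top,
$$
$$
Z_\circ=\frac{Z-\hat A\theta_\circ}{\sqrt w},\qquad X=\hat A+Z_\circ a^\top,\qquad\theta(y)=\theta_\circ+\frac{\sqrt w\,y}{1-a^\top y}.
$$
The map $(Z,\hat A)\mapsto(Z_\circ,X)$ is invertible. The inverse of $y\mapsto\theta(y)$ is $y=v/(1+a^\top v)$, where $v=(\theta-\theta_\circ)/\sqrt w$.

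**Lemma B.1.**

1. *$P(\theta(y))=\|Z_\circ-Xy\|^2/(1+y^\top\Sigma y)$.*
2. *In white noise, $Z_\circ$ and $X$ are independent. The vector $Z_\circ-\mathbb EZ_\circ$ is standard normal, and the rows of $X-\mathbb EX$ are i.i.d. $N(0,\Sigma)$.*
3. *If $\theta^*=\theta(y)$ and $A^*=X^*(I-ya^\top)$, then $\mathbb EX=X^*$ and $\mathbb EZ_\circ=X^*y$.*

*Proof.* Statement 1 follows from the identities
$$
(1-a^\top y)\big(Z-\hat A\theta(y)\big)=\sqrt w\,(Z_\circ-Xy),\qquad(1-a^\top y)^2\big(2+\|\theta(y)\|^2\big)=w(1+y^\top\Sigma y).
$$
For statement 2, note that $Z_{\circ m}$ has variance one and $\operatorname{Cov}(\hat A_m,Z_{\circ m})=-a$. For statement 3, we have $\mathbb EZ_\circ=A^*y/(1-a^\top y)=X^*y$ and $\mathbb EX=A^*+X^*ya^\top=X^*$. ∎

### B.2 Proof of Theorem 3.1

Take $\theta_\circ=\theta^*$. Then $Z_\circ=\eta$ and $X=A^*+\Xi\Sigma^{1/2}$, where $\Xi$ is standard Gaussian and independent of $\eta$. By Lemma 2.2, $s=X^\top\eta/\sqrt w$. Put
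$$
\xi=H^{-1/2}X^\top\eta,\qquad\Gamma=H^{-1/2}\Sigma H^{-1/2},\qquad\Delta=H^{-1/2}(X^\top X-q\Sigma)H^{-1/2}-I .
$$
Then $\Phi^{-1}s=\sqrt wH^{-1/2}\xi$ and $\|\Gamma\|\le1/\lambda$. Given $X$, the vector $\xi$ is $N(0,I+q\Gamma+\Delta)$. Since $\mathbb E\Delta=0$, we obtain $\mathbb E\|Q\Phi^{-1}s\|^2=\mathcal V_Q$.

**The event.** The matrix $\Xi'=H^{-1/2}A^{*\top}\Xi$ is a standard Gaussian $p\times p$ matrix, and
$$
\|\Delta\|\le2\lambda^{-1/2}\|\Xi'\|+\lambda^{-1}\|\Xi^\top\Xi-qI\| .
$$
By (B.1), the event $\Omega_1=\{\|\Delta\|\le C\delta\}$ has probability at least $1-Ce^{-x}$. It depends only on $X$. On $\Omega_1$, the conditional covariance of $\xi$ has norm at most $2(1+q/\lambda)=2\lambda/\Lambda$.

Let $\Omega$ be the subset of $\Omega_1$ on which also
$$
\big|\|\eta\|^2-q\big|\le C\delta\lambda,\qquad\|\xi\|^2\le C\delta^2\lambda .
$$
Again by (B.1), $\mathbb P(\Omega)\ge1-Ce^{-x}$.

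**The minimizer.** By Lemma B.1,
$$
P(\theta(y))-q=\frac{\|\eta\|^2-q-2\xi^\top H^{1/2}y+y^\top H^{1/2}(I+\Delta)H^{1/2}y}{1+y^\top\Sigma y}.
$$
Work on $\Omega$. This ratio is at most $C\delta\lambda$ at $y=0$. It is at least $-C\delta\lambda-2\|\xi\|^2$ everywhere, and its lower limit as $\|y\|\to\infty$ is at least $\lambda/2$. Hence it attains a minimum value $t$ at some point $\tilde y$, and $|t|\le C_2\delta\lambda$ with $C_2$ absolute.

The stationarity equation is
$$
H^{1/2}\tilde y=(I+\Delta-t\Gamma)^{-1}\xi. \tag{B.2}
$$
It shows that $\tilde y$ is unique and that $\|\tilde y\|\le C\delta<1$. Points $\theta$ not of the form $\theta(y)$ are limits of $\theta(y)$ with $\|y\|\to\infty$, so they are not minimizers. Thus $\tilde\theta=\theta(\tilde y)$.

**The remainder.** Put $L=QH^{-1/2}$ and $M=(I+\Delta)^{-1}$. Expanding (B.2) in a Neumann series gives, on $\Omega$,
$$
\|Q\tilde y-L\xi\|\le\|L(M-I)\xi\|+\sum_{k\ge1}(C_2\delta\lambda)^k\|L(M\Gamma)^kM\xi\| .
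$$
The matrices on the right depend only on $X$. For any such matrix $T$, on $\Omega_1$,
$$
\mathbb E\big(\|LT\xi\|^2\mid X\big)\le2(1+q/\lambda)\|L\|_F^2\|T\|^2 .
$$
We have $\|M-I\|\le C\delta$ and $\|(M\Gamma)^kM\|\le2(2/\lambda)^k$. Minkowski's inequality therefore gives
$$
\|Q\tilde y-L\xi\|_\Omega\le C\delta\sqrt{1+q/\lambda}\,\|L\|_F,\qquad\|Q\tilde y\|_\Omega\le C\sqrt{1+q/\lambda}\,\|L\|_F .
$$
Now $\tilde\theta-\theta^*=\sqrt w\,\tilde y/(1-a^\top\tilde y)$, with $|a^\top\tilde y|\le C\delta$, and $\sqrt w\,\|L\|_F=\|QD^{-1}\|_F$. This proves (3.1).

Finally, the coordinates of $Q\Phi^{-1}s$ are Gaussian polynomials of degree two. By hypercontractivity, their $L^4$ norms are at most three times their $L^2$ norms. Hölder's inequality gives $\|Q\Phi^{-1}s\|_{\Omega^c}\le C\mathcal V_Q^{1/2}e^{-x/4}$, and the last claim follows. ∎

### B.3 Proof of Theorem 3.2: white noise

In Sections B.3 and B.4 the constants may depend on $\rho$. Note that $2p/\Lambda\le\mathcal M_0\le w_\rho p/\Lambda$, and that $p/\Lambda=p/\lambda+pq/\lambda^2$.

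**Upper bound in (3.2).** Apply Theorem 3.1 with $Q=I$ and $x=\sqrt{p\Lambda}$. Then $\delta\to0$ and $e^{-x}=o(p/\Lambda)$. Since $w\operatorname{tr}\Sigma=w(p-1)+2$ and $w\le w_\rho$, we have $\mathcal V_I\le\mathcal M_0$. The square of the right side of (3.1) is at most $C\delta^2\mathcal M_0$. Projection onto the ball does not increase the loss, and it bounds the loss by $4\rho^2$ off $\Omega$. The risk is therefore at most $(1+o(1))\mathcal M_0$.

**Lower bound in (3.2).** Fix a small $\gamma>0$. In Lemma B.1 take $\theta_\circ=(\rho-2\gamma\sqrt{w_\rho})e_1$. Then $w\ge(1-C\gamma)w_\rho$, and $\Sigma$ is diagonal with entries $\Sigma_1=2/w$ and $\Sigma_j=1$ for $j>1$.

For $\|y\|\le\gamma$, let $\theta^*=\theta(y)$ and $A^*=X^*(I-ya^\top)$. Then $\|\theta^*\|\le\rho$ and $\sigma_{\min}(A^*)\ge(1-\gamma)\sigma_{\min}(X^*)$.

Given an estimator $\hat\theta$, project $(\hat\theta-\theta_\circ)/\sqrt w$ onto the ball of radius $2\gamma$, which contains the true value. Then apply the map $v\mapsto v/(1+a^\top v)$, which is $(1+C\gamma)$-Lipschitz on that ball. The result $\hat y$ satisfies
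$$
\|\hat\theta-\theta^*\|^2\ge(1-C\gamma)\,w\,\|\hat y-y\|^2,\qquad\|\hat y-y\|\le1. \tag{B.3}
$$

Give the coordinates of $y$ independent priors with density $h^{-1}\cos^2(\pi t/2h)$ on $[-h,h]$, where $h=\gamma/\sqrt p$. This density has Fisher information $\pi^2/h^2$. Suppose that the Fisher information of the data for $y_j$ is at most $I_j$. The van Trees inequality (Gill and Levit, 1995), applied conditionally on the other coordinates, gives
$$
\mathbb E(\hat y_j-y_j)^2\ge(I_j+\pi^2p/\gamma^2)^{-1}. \tag{B.4}
$$

*Case $q\le\gamma\lambda$.* Fix $X^*$ with $X^{*\top}X^*=\lambda(1-\gamma)^{-2}I$. All the parameters then belong to the class, and $I_j=\lambda(1-\gamma)^{-2}$. Here $p/\lambda\to0$ and $\mathcal M_0\le(1+\gamma)w_\rho p/\lambda$. So (B.3) and (B.4) give $\mathcal M_{\rm w}\ge(1-C\gamma-o(1))\mathcal M_0$.

*Case $q>\gamma\lambda$.* We use a random-effects prior in the spirit of Chamberlain and Imbens (2004). Let the entries of $X^*$ be i.i.d. $N(0,\kappa)$, independent of $y$, with $q\kappa=\lambda(1-\gamma)^{-4}$.

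The law of $X$ does not depend on $y$. Given $X$ and $y$, the variables $Z_{\circ m}$ are independent and normal, with
$$
\text{mean }\ \sum_j\frac{\kappa X_{mj}y_j}{\kappa+\Sigma_j},\qquad\text{variance }\ 1+\sum_jc_jy_j^2,\qquad c_j=\frac{\kappa\Sigma_j}{\kappa+\Sigma_j}.
$$
Since $\Sigma_j\le1$, we have $c_j^2\le\kappa^2/(\kappa+\Sigma_j)$. The information for $y_j$ is therefore at most
$$
\frac{q\kappa^2}{\kappa+\Sigma_j}+2qc_j^2y_j^2\le(1+2\gamma^2)\frac{q\kappa^2}{\kappa+\Sigma_j}\le\frac{1+C\gamma}{m_j},\qquad m_j=\frac1\lambda+\frac{q\Sigma_j}{\lambda^2}.
$$
As $pm_j\le p/\Lambda\to0$, inequality (B.4) gives
$$
w\,\mathbb E\|\hat y-y\|^2\ge(1-C\gamma-o(1))\,w\sum_jm_j\ge(1-C\gamma-o(1))\mathcal M_0 .
$$

It remains to discard the operators outside the class. We have $p/q\le p/(\gamma\Lambda)\to0$, and so $q\to\infty$. By (B.1), eventually $\sigma_{\min}(X^*)\ge(1-\gamma)\sqrt{q\kappa}$ with probability at least $1-e^{-\gamma^2q/8}$. On this event $A^*$ belongs to the class. By (B.3), the complement contributes at most $we^{-\gamma^2q/8}$. This is $o(\mathcal M_0)$, because $\mathcal M_0\ge2\gamma/q$.

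Letting $\gamma\to0$ proves (3.2).

**The rate.** By (3.2), there is $c_1>0$ such that $\mathcal M_{\rm w}\asymp p/\Lambda$ whenever $p/\Lambda\le c_1$. If $p/\Lambda>c_1$, increase $\lambda$ until $p/\Lambda=c_1$. This only shrinks the class, so $\mathcal M_{\rm w}\ge c$. The projected estimator always has risk at most $4\rho^2$. ∎

### B.4 Proof of Theorem 3.2: unknown covariance

**Upper bound.** Condition (SG) holds with an absolute $\sigma$. We take $\tau=\lambda^{-1/2}$, and note that $\|D^{-1}\|^2\le w_\rho/\lambda$. Suppose that $q+x\le c\lambda$. Statement 1 of Theorem 2.3 and Proposition 2.5 give, with probability at least $1-9e^{-x}$,
$$
\|\tilde\theta-\theta^*\|^2\le\frac C\lambda\Big(p+x+\frac{(q+x)^2}{\lambda}\Big)\le C\Big(\frac p\lambda+\frac{q^2}{\lambda^2}+\frac x\lambda\Big).
$$
For the projected estimator, the last bound also holds when $q+x>c\lambda$, because the loss is at most $4\rho^2$. Integrating over $x$ gives the upper bound.

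**Lower bound.** White noise belongs to the class, so $\mathcal M_{\rm u}\ge\mathcal M_{\rm w}\ge c\min(1,p/\lambda)$. If $q<64p$, this suffices, since $\min(1,q^2/\lambda^2)\le64\min(1,p/\lambda)$.

Let $q\ge64p$. We use a quantitative form of the non-identifiability found by Reiersøl (1950). Let the entries of $A^*$ be i.i.d. $N(0,\kappa)$ with $\kappa=4\lambda/q$, and put $h=\min(\rho,1/\kappa)$. Consider the two models
$$
\theta^*=\pm he_1,\qquad\operatorname{Var}U_m=I,\qquad\operatorname{Var}\omega_m=2,\qquad\operatorname{Cov}(U_m,\omega_m)=\mp\kappa he_1 .
$$
Since $\kappa h\le1$, both noise covariances lie between $0$ and $3I$.

In both models the rows $(\hat A_m,Z_m)$ are i.i.d. centered normal, with covariance $\operatorname{block}((1+\kappa)I,\,2+\kappa h^2)$. The data thus have the same law. So in one of the two models, a given estimator satisfies $|\hat\theta_1-\theta_1^*|\ge h$ with probability at least $1/2$.

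By (B.1) with $t=3\sqrt q/8\ge3$, the operator lies outside the class with probability at most $e^{-4.5}$. Hence there is an admissible parameter for which the error is at least $h=\min(\rho,q/(4\lambda))$ with probability at least $0.48$. This gives $\mathcal M_{\rm u}\ge c\min(1,q^2/\lambda^2)$ and completes the proof. ∎
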